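\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\ICoh}{\on{IndCoh}}
\newcommand{\QCoh}{\on{QCoh}}
\newcommand{\Sing}{\on{Sing}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\tcof}{\on{tcof}}
\newcommand{\cone}{\on{cone}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
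\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}

\begin{document}

\title{A pointwise computation of the spectral Deligne-Lusztig functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beraldo proved that the Deligne-Lusztig functor on $\ICoh_\N(\LS_G)$ is obtained by projecting to $\QCoh(\LS_G)$ and tensoring with the Steinberg D-module. We give a short proof that uses only the basic properties of singular support. We test the functor on objects whose singular support is a single line. On such an object, each of its terms is multiplication by the homology of a Springer fiber, and these homologies cancel along Bruhat strata.
\end{abstract}

\maketitle

\section{Introduction and main results}

We reprove the main theorem of \cite{B1}, which computes the spectral Deligne-Lusztig functor. This is Theorem \ref{thm:A} below. It will be deduced from two independent statements, Theorems \ref{thm:B} and \ref{thm:C}.

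\ssec{The spectral Deligne-Lusztig functor}

\sssec{}
Let $k$ be an algebraically closed field of characteristic zero, $X$ a smooth connected complete curve, and $G$ a connected reductive group. Fix $T\subseteq B\subseteq G$ and an invariant form identifying $\g^*$ with $\g$. The derived stack $\LS_G$ of de Rham $G$-local systems is quasi-smooth. A point of $\Sing(\LS_G)$ is a local system $\sigma$ with a horizontal section $A$ of $\g_\sigma$, and $\N\subseteq\Sing(\LS_G)$ is the locus where $A$ is nilpotent. We write $\Xi:\QCoh(\LS_G)\to\ICoh_\N(\LS_G)$ for the standard embedding and $\Psi$ for its right adjoint.

\sssec{}
Let $\Par$ be the poset of standard parabolics, $G$ included. For $P\in\Par$ with Levi quotient $M$, the map $f_P:\LS_P\to\LS_G$ is schematic and proper. Points of $\Sing(\LS_P)$ are $P$-local systems with a horizontal section of the bundle associated with $\p^*$. Let $\Lambda_P$ be the locus where this section lies in $\m^*\subseteq\p^*$ and is nilpotent; it is called $\N_{P,M}$ in \cite{B1}.

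Let $\ICoh_{\Lambda_P}((\LS_G)^\wedge_{\LS_P})$ consist of the ind-coherent sheaves on the formal completion whose $!$-pullback to $\LS_P$ has singular support in $\Lambda_P$. Push-forward from this category to $\ICoh_\N(\LS_G)$ is the enhanced Eisenstein series functor, and its right adjoint is the enhanced constant term. Put
$$
E_P:=\on{Eis}_P^{\on{enh,spec}}\circ\on{CT}_P^{\on{enh,spec}}.
$$
These endofunctors form a diagram indexed by $\Par$, and $E_G=\on{id}$.

\sssec{}
The poset $\Par$ is a cube. The \emph{total cofiber} of a diagram $K_\bullet$ indexed by it is
$$
\tcof_P K_P:=\cone\big(\on{colim}_{P\neq G}K_P\to K_G\big).
$$
The Deligne-Lusztig functor and the Steinberg D-module are
$$
\DL:=\tcof_P E_P,\qquad \St_G:=\tcof_P\,(f_P)_{*,\dR}(\omega_{\LS_P}).
$$
Let $\ul\St_G$ be the quasi-coherent sheaf underlying $\St_G$, regarded as a left D-module.

\begin{mainthm}[Beraldo]\label{thm:A}
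There is an isomorphism $\DL\simeq\Xi\circ(\ul\St_G\otimes-)\circ\Psi$ of endofunctors of $\ICoh_\N(\LS_G)$.
\end{mainthm}

\ssec{Testing at a point}

\sssec{}
On the image of $\Xi$, Theorem \ref{thm:A} is the projection formula. The real assertion is that $\DL$ kills $\ker\Psi$. This can be checked on \emph{charts}, that is, on affine schemes $S$ with a smooth map to $\LS_G$. Base-changing the definitions to $S$ gives endofunctors of $\ICoh_\N(S)$, which we still call $E_P$ and $\DL$.

\begin{defn}
Let $S$ be a quasi-smooth affine scheme, $s\in S(k)$, and $A$ a nonzero vector in the fiber $\Sing(S)_s$. An object $\delta\in\ICoh(S)$ is \emph{concentrated at $(s,A)$} if $\Psi(\delta)=0$ and the singular support of $\delta$ is contained in the line $kA\subseteq\Sing(S)_s$.
\end{defn}

\sssec{}
A continuous functor that does not kill $\ker\Psi$ is nonzero on one of these objects, after an extension of the ground field (Lemma \ref{lem:detect}). The point of the paper is that they are eigenobjects of all the $E_P$ simultaneously. Let $\Spr_P^{\sigma,A}$ be the reduced scheme of $P$-reductions of $\sigma$ whose adjoint bundle contains $A$, and let $C_*$ denote de Rham homology.

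\begin{mainthm}\label{thm:B}
Let $S$ be a chart, let $\delta\in\ICoh_\N(S)$ be concentrated at a point $(s,A)$ of $\N$, and let $\sigma\in\LS_G(k)$ be the image of $s$. Then there is an isomorphism of cubes
$$
E_P(\delta)\simeq C_*(\Spr_P^{\sigma,A})\otimes\delta.
$$
\end{mainthm}

\sssec{}
The vanishing of the resulting eigenvalue of $\DL$ is a statement about flag varieties.

\begin{mainthm}\label{thm:C}
Let $Q\subseteq G$ be a parabolic and $H\subseteq Q(k)$ a subgroup that lies in no Levi subgroup of $Q$. Then $\tcof_P\,C_*\big((G/P)^H\big)=0$.
\end{mainthm}

\ssec{Relation to earlier work}

\sssec{}
The proof in \cite[Section 3]{B1} has three main inputs:
\begin{itemize}
\item an action of the sheared category of D-modules on $\Sing$, with functorial tensor product descriptions of ind-coherent sheaves on formal completions (\cite[Section 3]{AG2}, \cite[Section 2]{B2});
\item the homological contractibility of glued Springer fibers (\cite[Theorem 7.2.5]{AG2});
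\item the classification of the endofunctors of $\QCoh$ that commute with the action of the monoidal category $\mathbb H$ (\cite{B3}).
\end{itemize}
We quote none of them. The first is replaced by Lemma \ref{lem:detect} and Proposition \ref{prop:cut}. The second is proved here, in the form of Theorem \ref{thm:C}. The third is not needed.

\sssec{}
The idea of reducing to Springer fibers is due to Arinkin and Gaitsgory \cite{AG2}, and Beraldo applied it to $\DL$. The cancellation of Bruhat strata behind Theorem \ref{thm:C} is also that of \cite[Section 8]{AG2}, reused in \cite[Section 4]{B1}. We shorten it by indexing the strata by cocharacters and working with the whole cube. Theorem \ref{thm:C} is a counterpart of Serre's contractibility theorem for fixed subcomplexes of the Tits building \cite{S}. Lemma \ref{lem:detect} adapts the passage to closed points of Benson, Iyengar, Krause and Pevtsova \cite[Section 8]{BIKP}.

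\ssec{Structure of the paper}

Section \ref{sec:points} collects what we need about singular support. Theorems \ref{thm:B}, \ref{thm:C} and \ref{thm:A} are proved in Sections \ref{sec:B}, \ref{sec:C} and \ref{sec:A}. We do not address the other main theorems of \cite{B1}.

\ssec{Conventions and notation}

\sssec{}
We use the formalism of \cite{GR}. The symbols $f_*$ and $f^!$ refer to ind-coherent sheaves. A schematic map $f:Z\to Y$ factors as
$$
Z\xrightarrow{\ g\ }Y^\wedge_Z:=Z_\dR\times_{Y_\dR}Y\xrightarrow{\ \wh f\ }Y.
$$
If $f$ is proper, then $\wh f_*$ is left adjoint to $\wh f^!$. Base change and the projection formula then give
\begin{equation}\label{eqn:proj}
\wh f_*\wh f^!\F\simeq f_{*,\dR}(\omega_Z)\otimes\F,
\end{equation}
naturally in $\F$ and in $Z$. Here a D-module acts on $\ICoh(Y)$ through its underlying quasi-coherent sheaf.

\sssec{}
For a closed subset $F\subseteq Z$, we write $\Gamma_F$ for local cohomology along $F$, both on $Z$ and on $Y^\wedge_Z$. It commutes with $g^!$. On $Y^\wedge_Z$, it is pull-push along $Y^\wedge_F\to Y^\wedge_Z$.

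\sssec{}
A total cofiber is an iterated cone along the directions of the cube. So it is exact in the cube, and it vanishes if all the edges in some direction are isomorphisms.

\section{Singular support}\label{sec:points}

\ssec{Preliminaries}

\sssec{}
We use the following facts from \cite[Sections 3, 4, 7, 8]{AG1}; the second goes back to \cite{BIK}. All stacks in them are quasi-smooth, and $C,C',\Lambda$ are closed conical subsets.

\begin{itemize}
\item[(S1)] The subcategory $\ICoh_C(Y)$ is stable under colimits and under the action of $\QCoh(Y)$. We have $\ICoh_C\cap\ICoh_{C'}=\ICoh_{C\cap C'}$. The colocalization $\Gamma_C$ onto $\ICoh_C(Y)$ is continuous and commutes with smooth pullback. If $C$ is the zero section, then $\Gamma_C=\Xi\Psi$. If $C$ is the preimage of a closed subset $F\subseteq Y$, then $\Gamma_C=\Gamma_F$.

\item[(S2)] Let $S$ be affine. The graded algebra of functions on $\Sing(S)$ is finitely generated in degrees $0$ and $2$, and it acts on the homotopy category of $\ICoh(S)$ by natural maps $r:\F\to\F[\deg r]$. The cone of $r$ has singular support in $\{r=0\}$, and $r$ is invertible on the telescope $\F[r^{-1}]$. Let $\Gamma_r\F$ be the fiber of $\F\to\F[r^{-1}]$. If $C$ is cut out by $r_1,\dots,r_m$, then $\Gamma_C=\Gamma_{r_m}\cdots\Gamma_{r_1}$.

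\item[(S3)] Let $f:Z\to Y$ be schematic and quasi-compact, with singular codifferential $\fs_f:Z\times_Y\Sing(Y)\to\Sing(Z)$. If $\fs_f(Z\times_YC)\subseteq\Lambda$, then $f^!$ sends $\ICoh_C(Y)$ to $\ICoh_\Lambda(Z)$. If $\fs_f^{-1}(\Lambda)\subseteq Z\times_YC$, then $f_*$ sends $\ICoh_\Lambda(Z)$ to $\ICoh_C(Y)$.
\end{itemize}

Cones and telescopes preserve $\ker\Psi$ and every $\ICoh_C(S)$. By (S2), so do the functors $\Gamma_{C'}$.

\sssec{}
Let $f:Z\to Y$ be as in (S3). Put $\ICoh_\Lambda(Y^\wedge_Z):=(g^!)^{-1}\ICoh_\Lambda(Z)$, and denote the colocalization onto it by $\Gamma_\Lambda$ as well. The next lemma is standard (compare \cite[Section 3]{AG2}).

\begin{lem}\label{lem:formal}
The category $\ICoh_\Lambda(Y^\wedge_Z)$ is generated by $g_*\ICoh_\Lambda(Z)$. Consequently, an object $\G$ is right orthogonal to it if and only if $g^!\G$ is right orthogonal to $\ICoh_\Lambda(Z)$, and $g^!\Gamma_\Lambda\simeq\Gamma_\Lambda g^!$.
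\end{lem}

\begin{proof}
The functor $g^!$ is continuous and conservative, with left adjoint $g_*$. The monad $g^!g_*$ has the exhaustive PBW filtration, with graded pieces $\on{Sym}^n(T_{Z/Y})\otimes-$; see \cite[Vol.~II, Chapters 3 and 9]{GR}. By (S1), the monad preserves $\ICoh_\Lambda(Z)$. Thus the adjunction restricts to the two subcategories. The right adjoint remains conservative, so the image of the left adjoint generates. The other claims follow by adjunction.
\end{proof}

\ssec{There are enough points}

\begin{lem}\label{lem:detect}
Let $S$ be a quasi-smooth affine scheme and $\Phi:\ICoh_C(S)\to\ICoh(S)$ a continuous functor of DG categories that does not kill $\ker\Psi$. After extending scalars to a larger algebraically closed field, there is an object $\delta$, concentrated at a point of $C$, such that $\Phi(\delta)\neq0$.
\end{lem}

\begin{proof}
Choose generators $x_1,\dots,x_n$ of degree $0$ and $\xi_1,\dots,\xi_m$ of degree $2$ for the algebra in (S2). Choose $\F\in\ker\Psi$ with $\Phi(\F)\neq0$. We will modify $\F$ by cones and telescopes.

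\emph{Step 1.} We have $\Gamma_{\xi_m}\cdots\Gamma_{\xi_1}\F=\Xi\Psi\F=0$. Let $j$ be the first index for which $\Phi$ kills $\Gamma_{\xi_j}\cdots\Gamma_{\xi_1}\F$. Then $\Phi$ does not kill $(\Gamma_{\xi_{j-1}}\cdots\Gamma_{\xi_1}\F)[\xi_j^{-1}]$. Replacing $\F$ by this object, we may assume that $\xi:=\xi_j$ acts invertibly.

\emph{Step 2.} Let $r$ be an endomorphism of $\F$. We claim that, after a field extension, $\Phi(\cone(r-a))\neq0$ for some scalar $a$. Pick a compact object $\mathcal K$ with $N:=H^0\Hom(\mathcal K,\Phi(\F))\neq0$, and let $k[t]$ act on $N$ through $\Phi(r)$. It suffices to make $t-a$ non-invertible on $N$. If no $a\in k$ does so, then $N$ is a $k(t)$-vector space. In that case take $a$ transcendental: the cokernel of $t-a$ on $N\otimes_kk(a)$ is $N\otimes_{k[t]}k(t)=N\neq0$.

\emph{Step 3.} Apply Step 2 to each of the operators $x_i$ and $\xi^{-1}\xi_i$ in turn, each time replacing $\F$ by the cone. The operator $\xi$ stays invertible. We end with an object $\delta\in\ker\Psi$ such that $\Phi(\delta)\neq0$, and whose singular support lies in
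$$
C\cap\{x_i=a_i,\ \xi_i=b_i\xi\ \text{ for all }i\}
$$
for some scalars $a_i,b_i$. This is a conical subset of a line. It is not contained in the zero section, for otherwise $\delta=\Xi\Psi\delta=0$. So it is a whole line $kA\subseteq\Sing(S)_s$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\ssec{From singular support to ordinary support}

On the pullback of an object concentrated at a point, imposing a singular support condition amounts to imposing an ordinary support condition.

\begin{prop}\label{prop:cut}
Let $f:Z\to S$ be a map of quasi-compact quasi-smooth schemes, with $S$ affine. Let $\Lambda\subseteq\Sing(Z)$ be closed and conical, and let $\delta$ be concentrated at $(s,A)$. Consider the closed subset
$$
F:=\{z\in f^{-1}(s):\ \fs_f(z,A)\in\Lambda\}.
$$
Then the arrow $\Gamma_F\wh f^!\delta\to\wh f^!\delta$ identifies its source with $\Gamma_\Lambda\wh f^!\delta$.
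\end{prop}

\begin{proof}
We must show that the source of the arrow lies in $\ICoh_\Lambda(S^\wedge_Z)$ and that its cone is right orthogonal to this category. By Lemma \ref{lem:formal}, both can be checked after applying $g^!$. The cone then becomes $j_*j^!f^!\delta$, where $j$ is the open embedding of $Z-F$. Since $j^!$ is left adjoint to $j_*$ and preserves singular support, it suffices to prove:
\begin{itemize}
\item[(a)] $\Gamma_Ff^!\delta\in\ICoh_\Lambda(Z)$;
\item[(b)] $\Gamma_\Lambda f^!\delta$ vanishes on $Z-F$.
\end{itemize}
Both statements are local on $Z$. So we may assume that $f$ is a closed embedding $i:Z\to S':=S\times\mathbb A^n$ followed by the projection. Let $\epsilon$ be the $!$-pullback of $\delta$ to $S'$. By (S1), $\Psi(\epsilon)=0$ and $\epsilon$ has singular support in
$$
L:=kA\times\mathbb A^n\subseteq\Sing(S)\times\mathbb A^n=\Sing(S').
$$

For (a), write $\Gamma_Ff^!\delta=i^!\Gamma_F\epsilon$. The singular support of $\Gamma_F\epsilon$ lies in the part of $L$ above $F$. By the definition of $F$, the map $\fs_i$ sends this part into $\Lambda$. Now apply (S3).

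For (b), we may shrink $Z$ and assume that $F=\emptyset$. Then the closed conical subset $C:=\fs_i^{-1}(\Lambda)$ of $\Sing(S')$ meets $L$ only in the zero section. The object $\Gamma_C\epsilon$ has singular support in $C\cap L$ and is killed by $\Psi$, so it is zero. For $\G\in\ICoh_\Lambda(Z)$, (S3) gives $i_*\G\in\ICoh_C(S')$. Hence
$$
\Hom(\G,f^!\delta)=\Hom(i_*\G,\epsilon)=\Hom(i_*\G,\Gamma_C\epsilon)=0.\qedhere
$$
\end{proof}

\ssec{Functoriality in the parabolic}

\sssec{}\label{sssec:systems}
Let $Y$ be either $\LS_G$ or a chart. Put $Y_P:=Y\times_{\LS_G}\LS_P$, and keep the names $f_P$ and $\Lambda_P$ after base change. Then
$$
E_P=(\wh f_P)_*\,\Gamma_{\Lambda_P}\,\wh f_P^!.
$$
Let us spell out how these functors form a cube. By a \emph{system} we mean a section of the coCartesian fibration over $\Par$ defined by the categories $\ICoh(Y^\wedge_{Y_P})$ and their push-forwards. It consists of objects $\G_P$, with coherent maps from the push-forward of $\G_P$ to $\G_{P'}$ for $P\subseteq P'$. Pushing a system forward to $Y$ gives a cube. For example, the counits make $\wh f_\bullet^!\F$ into a system.

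If a linear form on $\p'$ restricts to a nilpotent element of $\m^*\subseteq\p^*$, then it is a nilpotent element of $(\m')^*$. By (S3) and Lemma \ref{lem:formal}, the push-forwards therefore respect the conditions $\Lambda_P$. So there is a universal system that satisfies these conditions and maps to $\wh f^!_\bullet\F$, and its terms are $\Gamma_{\Lambda_P}\wh f_P^!\F$. Its push-forward is the cube $E_\bullet(\F)$. The universal property has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose that a map of systems $\G_\bullet\to\wh f_\bullet^!\F$ identifies $\G_P$ with $\Gamma_{\Lambda_P}\wh f_P^!\F$ for each $P$ separately. Then the push-forward of $\G_\bullet$ is isomorphic to $E_\bullet(\F)$ as a cube.
\end{itemize}

\sssec{}\label{sssec:compat}
The functors $\wh f_P^!$ and $(\wh f_P)_*$ commute with pullback to a chart and with extension of the ground field. The same is true of $\Gamma_{\Lambda_P}$, by Lemma \ref{lem:formal}, (S1) and (S2). By $(*)$, it is true of the cube $E_\bullet$, and hence of $\DL$.

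\ssec{The proof}

\sssec{}
Apply Proposition \ref{prop:cut} to $f_P:S_P\to S$ and $\Lambda_P$, and call the resulting subset $F_P$. The points of $f_P^{-1}(s)$ are the $P$-reductions of $\sigma$, and the singular codifferential is the restriction $\g^*\to\p^*$. The restriction of $A$ lies in $\m^*$ exactly when $A$ is orthogonal to the nilradical of $\p$, that is, when $A$ lies in $\p$. Its image in $\m$ is then nilpotent, since $A$ is. Hence $F_P=\Spr_P^{\sigma,A}$.

\sssec{}
The maps $h_P:F_P\to S$ form a cube of proper $S$-schemes. So the objects $\Gamma_{F_P}\wh f_P^!\delta$, which are the push-forwards of $\wh h_P^!\delta$, form a system mapping to $\wh f^!_\bullet\delta$. Proposition \ref{prop:cut}, $(*)$ and \eqref{eqn:proj} give isomorphisms of cubes
$$
E_P(\delta)\simeq(\wh h_P)_*\wh h_P^!\delta\simeq(h_P)_{*,\dR}(\omega_{F_P})\otimes\delta.
$$
All the $h_P$ factor through the point $s$, so the last cube is $C_*(F_P)\otimes\Gamma_{\{s\}}\delta$. Finally, $\Gamma_{\{s\}}\delta=\delta$. \qed

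\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\ssec{Preliminaries}

\sssec{}
We index $\Par$ by subsets $J$ of the set of simple roots, and write $P_J$ and $W_J\subseteq W$ for the corresponding parabolic and Weyl group. A cocharacter $\mu$ of $T$ is \emph{$J$-dominant} if $\langle\alpha,\mu\rangle\geq0$ for all $\alpha\in J$. Each $W_J$-orbit contains exactly one such cocharacter. Let $P(\mu)\supseteq T$ be the parabolic whose roots are those pairing non-negatively with $\mu$. It has $Z_G(\mu)$ as a Levi subgroup. After conjugation, we may assume that $Q=P(\lambda)$ with $\lambda$ dominant.

\sssec{}
For $\mu=w^{-1}\lambda$, put $O_{\mu,J}:=QwP_J/P_J$. By the Bruhat decomposition, these are all the $Q$-orbits on $G/P_J$, and $O_{\mu,J}=O_{\mu',J}$ if and only if $\mu'\in W_J\mu$. The stabilizer of $wP_J$ in $Q$ is
\begin{equation}\label{eqn:stab}
w\big(P(\mu)\cap P_J\big)w^{-1}.
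\end{equation}
The group $P(\mu)\cap P_J$ is connected and contains $T$, so it is determined by its roots. We also read off that
$$
d(\mu):=\dim O_{\mu,\emptyset}=\#\{\beta>0:\ \langle\beta,\mu\rangle\leq0\}.
$$
In particular, $d(s_\alpha\mu)=d(\mu)-1$ if $\alpha$ is simple and $\langle\alpha,\mu\rangle<0$.

\ssec{The proof}

\sssec{}
List $W\lambda$ as $\mu_1,\mu_2,\dots$, with $d$ non-decreasing. Let $V_{n,J}\subseteq G/P_J$ be the union of the orbits $O_{\mu_i,J}$ with $i\leq n$. It is closed for $J=\emptyset$, because the boundary of an orbit consists of orbits of smaller dimension. It is closed in general, being the image of $V_{n,\emptyset}$.

By the formula for $d(s_\alpha\mu)$, the first member of a $W_J$-orbit in our list is the $J$-dominant one. Therefore, for $\mu=\mu_n$,
$$
V_{n,J}-V_{n-1,J}=
\begin{cases}
O_{\mu,J}&\text{if $\mu$ is $J$-dominant,}\\
\emptyset&\text{otherwise.}
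\end{cases}
$$
The cubes $J\mapsto C_*(V_{n,J}^H)$ form a finite filtration of the cube in the theorem. The $n$-th graded piece $K^\mu$ assigns to $J$ the Borel-Moore homology of $O_{\mu,J}^H$ if $\mu$ is $J$-dominant, and zero otherwise. It suffices to show that $\tcof K^\mu=0$ for every $\mu$.

\sssec{}
Suppose first that $\langle\alpha,\mu\rangle>0$ for some simple root $\alpha$. Let $\alpha\notin J$ and $J':=J\cup\{\alpha\}$. If $\mu$ is not $J$-dominant, then $K^\mu_J=K^\mu_{J'}=0$.

If $\mu$ is $J$-dominant, then it is also $J'$-dominant. A root of $P_{J'}$ that is not a root of $P_J$ is a non-positive combination of $J'$ involving $\alpha$. It thus pairs strictly negatively with $\mu$, and so
$$
P(\mu)\cap P_J=P(\mu)\cap P_{J'}.
$$
By \eqref{eqn:stab}, the projection $O_{\mu,J}\to O_{\mu,J'}$ is a $Q$-equivariant isomorphism. It restricts to an isomorphism on $H$-fixed points, and $K^\mu_J\to K^\mu_{J'}$ is an isomorphism by excision.

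Thus all the edges of $K^\mu$ in the direction $\alpha$ are isomorphisms, and $\tcof K^\mu=0$.

\sssec{}
In the remaining case, $\mu$ is antidominant. If it is also $J$-dominant, then it is orthogonal to $J$. Every root of $P_J$ then pairs non-positively with $\mu$, so $P(\mu)\cap P_J\subseteq Z_G(\mu)$. By \eqref{eqn:stab}, the stabilizer in $Q$ of any point of $O_{\mu,J}$ lies in a $Q$-conjugate of the Levi subgroup $Z_G(\lambda)$. The hypothesis on $H$ gives $O_{\mu,J}^H=\emptyset$. Hence $K^\mu=0$. \qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\ssec{Springer fibers as fixed loci}

\begin{lem}\label{lem:springer}
If $(\sigma,A)$ is a $k$-point of $\N$ with $A\neq0$, then $\tcof_P\,C_*(\Spr_P^{\sigma,A})=0$.
\end{lem}

\begin{proof}
Trivialize $\sigma$ at a point $x\in X$, and let $H_\sigma\subseteq G$ be its Tannakian monodromy group. Evaluation at $x$ identifies horizontal sections of $\g_\sigma$ with $\g^{H_\sigma}$, and $P$-reductions of $\sigma$ with $H_\sigma$-fixed points of $G/P$. A parabolic subalgebra contains the nilpotent element $A_x$ if and only if $u:=\exp(A_x)$ fixes the corresponding point of $G/P$.

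Let $H$ be generated by $H_\sigma(k)$ and $u$. Evaluation gives proper bijections $\Spr_P^{\sigma,A}\to(G/P)^H$, natural in $P$. They induce isomorphisms on $C_*$.

The Jacobson-Morozov parabolic $Q$ of $A_x$ contains the centralizer of $A_x$, and its nilradical contains $A_x$; see \cite[Chapter 3]{CM}. Thus $H\subseteq Q$, and $H$ contains the nontrivial element $u$ of the unipotent radical of $Q$. So $H$ lies in no Levi subgroup of $Q$, and Theorem \ref{thm:C} applies.
\end{proof}

\begin{rem}
With $H=H_\sigma(k)$, Theorem \ref{thm:C} shows that the $!$-fiber of $\St_G$ at a non-semisimple $\sigma$ vanishes. This fact is also proved in \cite{B1}.
\end{rem}

\ssec{The proof}

\sssec{}
We first show that $\DL$ kills $\ker\Psi$. Suppose it does not. Pullbacks to charts are jointly conservative, preserve $\ker\Psi$, and commute with $\DL$ by Section \ref{sssec:compat}. So $\DL$ fails to kill $\ker\Psi$ on some chart $S$.

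Apply Lemma \ref{lem:detect} and extend the ground field accordingly, as Section \ref{sssec:compat} allows. We obtain an object $\delta$, concentrated at a point $(s,A)$ of $\N$, with $\DL(\delta)\neq0$. But Theorem \ref{thm:B} and Lemma \ref{lem:springer} give
$$
\DL(\delta)\simeq\big(\tcof_P\,C_*(\Spr_P^{\sigma,A})\big)\otimes\delta=0,
$$
a contradiction.

\sssec{}
Next, let $\F\in\QCoh(\LS_G)$. By (S3), the object $f_P^!\Xi\F$ has singular support in the zero section, which lies in $\Lambda_P$. So the natural map of cubes $E_P(\Xi\F)\to(\wh f_P)_*\wh f_P^!\,\Xi\F$ is an isomorphism. Take total cofibers, and use \eqref{eqn:proj} and the $\QCoh(\LS_G)$-linearity of $\Xi$. This gives, naturally in $\F$,
$$
\DL(\Xi\F)\simeq\St_G\otimes\Xi\F\simeq\Xi(\ul\St_G\otimes\F).
$$

\sssec{}
The cone of the counit $\Xi\Psi\to\on{id}$ takes values in $\ker\Psi$. Combining the last two paragraphs, we obtain
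$$
\DL\ \xleftarrow{\ \sim\ }\ \DL\circ\Xi\circ\Psi\ \simeq\ \Xi\circ(\ul\St_G\otimes-)\circ\Psi.
$$
This proves Theorem \ref{thm:A}. \qed

\end{document}
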